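\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\title{Radial solutions with a prescribed number of nodes for higher order logarithmic and infinite mass Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct radial solutions of $-\Delta u+V(x)u=g(u)$ in $\R^N$, $N\ge2$, with exactly $k$ sign changes, for every $k\ge0$. Their energies tend to infinity with $k$. For $g(t)=t|\log|t||^{\alpha-1}\log|t|$, $\alpha\ge1$, the continuous radial potential may tend to $-\infty$, provided that
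\[
 \tfrac{N-1}2\log r+\tfrac{\alpha-1}4\log\log r-V_-(r)^{1/\alpha}\longrightarrow+\infty .
\]
This condition is sharp: there is a potential for which the limit is finite and no nontrivial radial finite-energy solution exists. We then treat bounded potentials and continuous odd nonlinearities of Berestycki--Lions type, with positive or infinite mass. We need neither a power bound on $g$ near zero nor a global smallness condition on $x\cdot\nabla V$. In particular, every continuous radial potential with a limit at infinity is allowed, if the limit avoids a null set determined by $g$. The proofs use an iteration on growing balls which increases neither the energy nor the number of sign changes.
\end{abstract}

\section{Introduction}

The logarithmic Schr\"odinger equation goes back to the nonlinear wave mechanics of Bia\l ynicki-Birula and Mycielski \cite{BBM}. Higher powers of the logarithm occur in models built on nonadditive entropies; see \cite{HLLZ} and its references. These nonlinearities are so strong near zero that they can localize a wave even in a repulsive potential. We determine how repulsive a radial potential may be, and we prescribe the number of nodes of the localized states.

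Our first problem is
\begin{equation}\label{eq:log}
 -\Delta u+V(x)u=f(u)\quad\text{in }\R^N\quad(N\ge2),
\end{equation}
where $\alpha\ge1$, $f(0)=0$ and
\[
 f(t)=t\phi(t),\qquad \phi(t)=|\log|t||^{\alpha-1}\log|t|\qquad(t\ne0).
\]
The associated energy is
\[
 J(u)=\frac12\int_{\R^N}\bigl(|\nabla u|^2+V(x)u^2\bigr)\dx-\int_{\R^N}F(u)\dx,
 \qquad F(t)=\int_0^tf(s)\,\mathrm ds .
\]

Let first $\alpha=1$. For constant $V$, infinitely many radial solutions were found by d'Avenia, Montefusco and Squassina \cite{DMS}, and uniqueness for a given number of nodes was proved by Liu, Sun and Zou \cite{LSZ}. Shuai \cite{Shuai} constructed nodal solutions for potentials bounded from below. Zhang and Zhang \cite{ZZ} obtained a positive radial solution when, in our normalization, $\liminf_{r\to\infty}V(r)/\log r>-(N-1)/2$. They also allow a singularity at the origin. For $\alpha>1$, Ou, Zhang and Li \cite{OZL} studied nonnegative bound states of a related equation. The closest work is that of Huang, Li, Luo and Zhang \cite{HLLZ}. For $N\ge3$ and a continuous radial potential bounded from below, they proved that \eqref{eq:log} has radial solutions of arbitrarily large energy. Their method gives no information on the nodes.

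\medskip
\noindent\textbf{Notation.} The norms of $L^q(\R^N)$ and $H^1(\R^N)$ are $|\cdot|_q$ and $\norm{\cdot}$. We set $a_\pm=\max\{\pm a,0\}$, $B_R=\{|x|<R\}$ and $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. Radial functions are also regarded as functions of $r=|x|$. The closed unit ball of $\R^{k+1}$ is $D^{k+1}$, and $S^k$ is its boundary. Positive constants $c$ and $C$ may differ at each occurrence. The number of sign changes of a continuous radial function $u$ is
\[
 \cN(u)=\sup\{j\ge0:\ \text{there are }r_0<\dots<r_j\text{ with }u(r_{i-1})u(r_i)<0\text{ for }1\le i\le j\}.
\]

Put
\[
 \Lambda(r)=\frac{N-1}2\log r+\frac{\alpha-1}4\log\log r\qquad(r>1).
\]
We impose the following condition on the potential:
\begin{equation}\tag{V1}\label{V1}
 V\in C(\R^N,\R)\text{ is radial}\quad\text{and}\quad
 \lim_{r\to\infty}\bigl(\Lambda(r)-V_-(r)^{1/\alpha}\bigr)=+\infty .
\end{equation}
A \emph{radial finite-energy solution} of \eqref{eq:log} is a distributional solution $u\in H^1_{\rad}(\R^N)$ with $Vu^2,F(u)\in L^1(\R^N)$. By elliptic regularity and radial symmetry, such a solution is of class $C^2$.

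\begin{theorem}\label{thm:log}
Assume $N\ge2$, $\alpha\ge1$ and \eqref{V1}. For every integer $k\ge0$, equation \eqref{eq:log} has a nontrivial radial finite-energy solution $u_k$ with $\cN(u_k)=k$. Each $u_k$ decays exponentially, $J(u_k)>0$, and $J(u_k)\to+\infty$ as $k\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For all $N\ge2$ and $\alpha\ge1$ there is a continuous radial potential $V$ such that $\Lambda(r)-V_-(r)^{1/\alpha}$ has a finite limit as $r\to\infty$, and $u=0$ is the only radial finite-energy solution of \eqref{eq:log}.
\end{theorem}

Continuous radial potentials bounded from below satisfy \eqref{V1}. So Theorem~\ref{thm:log} contains the existence and multiplicity statements of \cite[Theorems 1.1 and 1.2]{HLLZ}. It also covers $V(x)=-(\gamma\log(2+|x|))^\alpha$ for $0<\gamma<(N-1)/2$, and for $\gamma=(N-1)/2$ if $\alpha>1$. By Theorem~\ref{thm:sharp}, neither coefficient in $\Lambda$ can be increased, even if only one solution is sought.

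The threshold has a simple meaning. If $V=-L^\alpha$ near a large radius $r$, then a bump located there has height about $\mathrm e^{-L}$ and width about $L^{-(\alpha-1)/2}$. Its energy is of order $r^{N-1}\mathrm e^{-2L}L^{(\alpha-1)/2}$. Condition \eqref{V1} makes this cost tend to infinity.

Our second problem is
\begin{equation}\label{eq:general}
 -\Delta u+V(x)u=g(u)\quad\text{in }\R^N\quad(N\ge2).
\end{equation}
Let $G(t)=\int_0^tg(s)\,\mathrm ds$. The energy $I$ and radial finite-energy solutions are defined as above, with $G$ in place of $F$.

For constant $V$, infinitely many radial solutions were obtained by Berestycki and Lions \cite{BL}, by Berestycki, Gallou\"et and Kavian \cite{BGK} in the plane, and by Mederski \cite{Mederski} for infinite mass. Solutions with a given number of nodes were constructed by ODE methods in \cite{JK,MTW,IWW,CGY,Badalucco} and by variational methods in \cite{BW,CMT}. These papers need further regularity, sign or growth conditions on $g$. For nonconstant $V$ and general $g$, Azzollini and Pomponio \cite{AP} used the condition $|(x\cdot\nabla V)_+|_{N/2}<2S$, where $S$ is the Sobolev constant. In \cite[Theorem 1.3]{HLLZ}, infinitely many solutions are found under this condition when $N\ge3$, $V$ and $x\cdot\nabla V$ are bounded, $g(t)/t\to-\infty$ as $t\to0$, and $|g|$ obeys power bounds at zero and at infinity.

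We assume only
\begin{equation}\tag{V2}\label{V2}
 V\in C(\R^N,\R)\text{ is radial and bounded},
\end{equation}
and write $V_\infty=\limsup_{r\to\infty}V(r)$. The conditions on $g$ are
\begin{gather}
 g\in C(\R,\R)\text{ is odd and }-\infty\le\limsup_{t\to0}\frac{g(t)}t<\inf V;\tag{g1}\label{g1}\\
 \begin{cases}
 \limsup_{t\to\infty}t^{-2^*}G(t)\le0&\text{if }N\ge3,\\
 \limsup_{t\to\infty}\mathrm e^{-\varepsilon t^2}G(t)\le0\text{ for all }\varepsilon>0&\text{if }N=2;
 \end{cases}\tag{g2}\label{g2}\\
 G(\xi)>\tfrac12V_\infty\xi^2\text{ for some }\xi>0.\tag{g3}\label{g3}
\end{gather}
By \eqref{g1} and \eqref{g3}, the equation $G(t)=\frac12V_\infty t^2$ has a least positive root. We call it $\beta$.

\begin{theorem}\label{thm:general}
Assume $N\ge2$, \eqref{V2}, \eqref{g1}--\eqref{g3} and at least one of the following conditions.
\begin{enumerate}
\item[\textup{(A)}] $V$ is locally Lipschitz on some interval $[R_0,\infty)$, and
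\[
 \int_{R_0<|x|<R}(x\cdot\nabla V)_+\dx=o(R^{N-1})\qquad(R\to\infty).
\]
\item[\textup{(B)}] $V(r)\to V_\infty$ as $r\to\infty$, and $g(\beta)\ne V_\infty\beta$.
\item[\textup{(C)}] $G(t)/t^2$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
Then, for every integer $k\ge0$, equation \eqref{eq:general} has a nontrivial radial finite-energy solution $u_k\in C^2(\R^N)$ with $\cN(u_k)=k$. Each $u_k$ decays exponentially, $g(u_k)u_k\in L^1(\R^N)$, $I(u_k)>0$, and $I(u_k)\to+\infty$ as $k\to\infty$.
\end{theorem}

Both existence proofs begin on large balls. There are two difficulties. The first is to fix the number of nodes when $g(t)/t$ is not monotone and the initial value problem is not uniquely solvable. We apply the map
\[
 u\longmapsto(-\Delta+V+M)^{-1}(g(u)+Mu),
\]
with $g$ regularized, many times to an odd family of functions with at most $k$ sign changes. It increases neither $I$ nor $\cN$. The Borsuk--Ulam theorem selects an orbit which keeps $k$ sign changes and a large energy. The idea of combining this theorem with a process that does not create zeros is known. It was used with an iteration for homogeneous eigenvalue problems by Buslaev and Tikhomirov \cite{BT}, and with a parabolic flow by Wei and Weth \cite{WW}; see also \cite{CMT}.

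The second difficulty is to bound the solutions without an Ambrosetti--Rabinowitz condition. For this we let the ball grow during the iteration. The total loss of energy then controls the boundary term in the Pohozaev identity. This step is in the spirit of Struwe's monotonicity trick \cite{Struwe}. We use the Pohozaev identity only near the origin and near infinity. In between, Gronwall's inequality suffices, and this is why no global smallness condition appears.

\begin{remark}
If $N\ge3$ and $(x\cdot\nabla V)_+\in L^{N/2}(\R^N)$, then the integral in (A) is $O(R^{N-2})$ by H\"older's inequality. Conditions \eqref{g1}--\eqref{g3} also follow from the hypotheses on $g$ in \cite{HLLZ}. After passing to a subsequence with increasing energies, we therefore recover \cite[Theorem 1.3]{HLLZ} from case (A).
\end{remark}

\begin{remark}
The equality $g(\beta)=V_\infty\beta$ makes $V_\infty$ a critical value of $2G(t)/t^2$. By Sard's theorem, (B) excludes only a null set of limits. No value allowed by \eqref{g3} is excluded for
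\[
 g(t)=-|t|^{p-2}t+a|t|^{q-2}t-|t|^{s-2}t,\qquad 1<p<2<q<s<\infty,\quad a>0,
\]
since the only critical point of $G(t)/t^2$ on $(0,\infty)$ is its maximum. The potential may converge as slowly and irregularly as $V_\infty+\sin(|x|^2)/\log(2+|x|)$. Case (C) allows potentials such as $\cos|x|$. We do not know whether Theorem~\ref{thm:general} holds without any of (A)--(C).
\end{remark}

\begin{remark}
For infinite mass, solutions may vanish on intervals, so we count sign changes. If $g(t)/t$ is bounded near zero, then $u_k$ solves a linear equation with bounded potential. It then has exactly $k$ zeros, all simple. Taking $V=0$, we see that the hypotheses of Berestycki and Lions \cite{BL} alone give a radial solution with exactly $k$ zeros for every $k$. To our knowledge, this is new in such generality.
\end{remark}

Section~\ref{sec:log} contains the construction on balls and the proof of Theorem~\ref{thm:log}. The potential of Theorem~\ref{thm:sharp} is built in Section~\ref{sec:sharp}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.

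\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

The first three lemmas are needed again in Section~\ref{sec:general}, so we work with a general nonlinearity. The radial equation is
\begin{equation}\label{eq:ode}
 u''+\frac{N-1}ru'=V(r)u-g(u),\qquad u'(0)=0.
\end{equation}
Since $u'(r)=r^{1-N}\int_0^rt^{N-1}\Delta u\dt$, a bound for $\Delta u$ on a ball gives bounds for $u'$ and $u''$ there. Hence locally bounded sequences of solutions have subsequences which converge locally in $C^1$ to solutions. Also,
\begin{equation}\label{eq:max}
 g(u)/u\ge V\quad\text{at every local maximum point of $|u|$ where }u\ne0 .
\end{equation}
Set
\[
 \cL(u)=\tfrac12u'^2+\tfrac12Vu^2-G(u),\qquad P(r)=r^N\bigl(\tfrac12u'^2+G(u)\bigr).
\]
Differentiating $P$ along a solution gives the Pohozaev identity in the form
\begin{equation}\label{eq:poh}
 r^{N-1}\cL(u)=r^{N-1}\Bigl(\frac1Nu'^2+\frac12Vu^2+\frac rNVuu'\Bigr)-\frac1NP'.
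\end{equation}

In Lemmas~\ref{lem:core} and~\ref{lem:ball} we fix $R\ge1$ and assume
\begin{equation}\tag{H}\label{H}
 \begin{gathered}
 V\text{ is continuous and positive on }[0,2R];\quad g\text{ is continuous, odd and satisfies \eqref{g2}};\\
 g\le0\text{ on }[0,\delta]\text{ for some }\delta>0;\quad g(t)\ge0\text{ for all large }t.
 \end{gathered}
\end{equation}
The \emph{shift} $(V,g(t))\mapsto(V+\lambda,g(t)+\lambda t)$, $\lambda\in\R$, changes neither \eqref{eq:ode} nor $\cL$. After a shift depending on $R$, equation \eqref{eq:log} satisfies \eqref{H}.

\begin{lemma}\label{lem:core}
Assume \eqref{H} and let $A>0$. Let $\tilde g$ be a continuous function whose primitive $\tilde G$ satisfies $-A\le\tilde G\le G+A$. Let $1\le r_1\le2R$, and let $u\in C^2[0,r_1]$ solve \eqref{eq:ode} with $\tilde g$ in place of $g$. Suppose that
\[
 |u(r_1)|+|u'(r_1)|\le A,\qquad \int_0^{r_1}r^{N-1}\cL(u)\dr\le A,
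\]
where $\cL$ is formed with $\tilde G$. Then $|u|+|u'|\le C$ on $[0,r_1]$, and $C$ depends only on $A,R,N,V$ and $g$.
\end{lemma}

\begin{proof}
The function $\cE=\frac12(u'^2+u^2)+\tilde G(u)+A$ is at least $\frac12(u'^2+u^2)$. Its derivative is $-\frac{N-1}ru'^2+(V+1)uu'$. Thus
\begin{equation}\label{eq:gronwall}
 -C(1+1/r)\cE\le\cE'\le C\cE .
\end{equation}
As $V>0$, there is $\varepsilon\in(0,1]$ such that the bracket in \eqref{eq:poh} is at least $c(u'^2+u^2)$ for $r\le\varepsilon$. The left inequality in \eqref{eq:gronwall} bounds $\cE$ on $[\varepsilon,r_1]$. So $u$, $\cL(u)$ and $P$ are bounded there. Integrating \eqref{eq:poh} over $(0,\varepsilon)$, we find $\int_0^\varepsilon r^{N-1}u'^2\dr\le C$. By the Cauchy--Schwarz inequality, for $0<r\le\varepsilon$,
\begin{equation}\label{eq:origin}
 u(r)^2\le Cr^{2-N}\quad(N\ge3),\qquad u(r)^2\le C(1+|\log r|)\quad(N=2).
\end{equation}

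Let $m=|u(0)|$. The right inequality in \eqref{eq:gronwall} gives
\[
 |u|+|u'|\le D:=C\bigl(1+m^2+\max\{G(m),0\}\bigr)^{1/2}\quad\text{on }[0,r_1].
\]
It remains to bound $m$, and we may assume $m\ge1$. At $r=\varepsilon m/(2D)\le\varepsilon$ we have $|u(r)|\ge m/2$. By \eqref{eq:origin}, $m^{2^*}\le CD^2$ if $N\ge3$, and $m^2\le C(1+\log D)$ if $N=2$. In both cases \eqref{g2} bounds $m$.
\end{proof}

For $k\ge0$ let
\[
 Z_k=\Bigl\{u\in H^1_{\rad}(\R^N):\int_{\R^N}u\,\mathrm e^{-i|x|}\dx=0\text{ for }i=1,\dots,k\Bigr\}.
\]

\begin{lemma}\label{lem:sign}
\textup{(i)} If $u\in Z_k\setminus\{0\}$ is continuous, then $\cN(u)\ge k$.

\textup{(ii)} Let $u_n\ne0$ be continuous on $[0,\infty)$, with $\cN(u_n)=k$ and $u_n\to u$ locally uniformly. Suppose that, for some $\delta,R_1>0$, every component of every set $\{u_n\ne0\}$ contains a point $r\le R_1$ with $|u_n(r)|\ge\delta$. Then $u\ne0$ and $\cN(u)=k$.
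\end{lemma}

\begin{proof}
(i) Suppose that $\cN(u)=m<k$. Then there are $z_1,\dots,z_m$ such that the function $u(r)\mathrm e^{-r}\prod_{i=1}^m(\mathrm e^{-r}-\mathrm e^{-z_i})$ does not change sign. Its integral over $\R^N$ vanishes, since $u\in Z_k$. Hence $u=0$, a contradiction.

(ii) Pointwise convergence gives $\cN(u)\le k$. For each $n$ there are $k+1$ ordered points in $[0,R_1]$ at which $u_n$ alternates in sign and $|u_n|\ge\delta$. Their limits along a subsequence show that $u\ne0$ and $\cN(u)\ge k$.
\end{proof}

Let $X_\rho$ be the space of radial Lipschitz functions vanishing outside $B_\rho$, with the norm $\norm{\cdot}$. Solutions of Dirichlet problems are always extended by zero. By a \emph{$k$-family} in $X_\rho$ we mean an odd continuous map $\gamma:D^{k+1}\to X_\rho$, bounded in $L^\infty$, such that
\[
 \cN(\gamma(y))\le k\quad(y\in D^{k+1}),\qquad I(\gamma(y))\le-1\quad(y\in S^k).
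\]
The following lemma is the main tool of the paper.

\begin{lemma}\label{lem:ball}
Assume \eqref{H}. Let $\gamma$ be a $k$-family in $X_R$ with $I\circ\gamma\le b$. Suppose that there are $a,d>0$ such that, for $u\in Z_k\cap X_{2R}$,
\begin{equation}\label{eq:link}
 I(u)\ge0\quad\text{if }\norm u\le d,\qquad I(u)\ge a\quad\text{if }\norm u=d.
\end{equation}
Then there are $\rho\in[R,2R]$ and a solution $u\in C^2[0,\rho]$ of \eqref{eq:ode} such that
\begin{equation}\label{eq:ball}
 u(\rho)=0,\qquad\cN(u)=k,\qquad a\le I(u)\le b,\qquad |S^{N-1}|\rho^Nu'(\rho)^2\le4b .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: regularization.} Choose odd, compactly supported Lipschitz functions $g_j$ such that $g_j\to g$ locally uniformly and $g_j(t)$ lies between $0$ and $g(t)$. They are obtained by approximating $g_+$ and $g_-$ from below on $[0,\infty)$. Let $G_j$ and $I_j$ be the corresponding primitives and energies. Since $g_-$ has compact support in $[0,\infty)$, we have $-C\le G_j\le G+o(1)$ uniformly on $\R$. So there are $\varepsilon_j\to0^+$ with
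\[
 I_j\ge I-\varepsilon_j\text{ on }X_{2R},\qquad I_j\circ\gamma\le I\circ\gamma+\varepsilon_j .
\]
In Steps 2--4 we fix $j$ with $2\varepsilon_j<\min\{a,1\}$.

\emph{Step 2: the iteration map.} Take $M>1+\operatorname{Lip}(g_j)$. Then $h(t)=g_j(t)+Mt$ is odd and strictly increasing. For $\rho\in[R,2R]$ and $u\in X_\rho$, let $v=T_\rho u$ be the solution of
\[
 -\Delta v+(V+M)v=h(u)\text{ in }B_\rho,\qquad v=0\text{ on }\partial B_\rho .
\]
It is radial and belongs to $C^2[0,\rho]$. The map $T_\rho:X_\rho\to X_\rho$ is odd and continuous. It has three further properties.

First, in each component of $\{v\ne0\}$ consider a maximum point of $|v|$. There $v\Delta v\le0$, so $vh(u)\ge Mv^2>0$. Thus $u$ has the sign of $v$ at this point, and
\begin{equation}\label{eq:VD}
 \cN(T_\rho u)\le\cN(u).
\end{equation}

Second, fix $K$ such that $|\gamma(y)|\le K$ for all $y$ and $g_j(K)=0$. The inequality $vh(u)\ge Mv^2$ at a maximum point shows that $|u|\le K$ implies $|v|\le K$.

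Third, let $(\cdot,\cdot)_M$ be the inner product with norm $\norm{u}_M^2=\int(|\nabla u|^2+(V+M)u^2)\dx$. The primitive of $h$ is convex, and $\int h(u)(v-u)\dx=(v,v-u)_M$. Therefore
\begin{equation}\label{eq:descent}
 I_j(u)-I_j(v)\ge\tfrac12\norm u_M^2-\tfrac12\norm v_M^2+(v,v-u)_M
 =\tfrac12\norm{u-v}_M^2\ge\tfrac12\norm{u-v}^2 .
\end{equation}

\emph{Step 3: choice of an orbit.} Given an integer $\nu\ge1$, put
\[
 \rho_m=R(1+m/\nu),\qquad\gamma_0=\gamma,\qquad\gamma_m=T_{\rho_m}\circ\gamma_{m-1}\quad(1\le m\le\nu).
\]
The set $\Omega=\{y:|y|<1,\ \norm{\gamma_\nu(y)}<d\}$ is a bounded symmetric open neighborhood of $0$ in $\R^{k+1}$. By the Borsuk--Ulam theorem, every odd continuous map $\partial\Omega\to\R^k$ has a zero. So $\gamma_\nu(y)\in Z_k$ for some $y\in\partial\Omega$. By \eqref{eq:link}, $I_j(\gamma_\nu(y))\ge-\varepsilon_j$. By \eqref{eq:descent}, $I_j\circ\gamma_\nu\le-1+\varepsilon_j$ on $S^k$. Hence $|y|<1$, and so $\norm{\gamma_\nu(y)}=d$.

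Write $w_m=\gamma_m(y)$. Then $\cN(w_\nu)\ge k$ by Lemma~\ref{lem:sign}(i), and $I_j(w_\nu)\ge a-\varepsilon_j$. From \eqref{eq:VD} and \eqref{eq:descent} we obtain
\[
 \cN(w_m)=k,\qquad a-\varepsilon_j\le I_j(w_m)\le b+\varepsilon_j\qquad(0\le m\le\nu).
\]
The total loss of energy is at most $b$. So there is $m=m(\nu)\ge1$ with
\begin{equation}\label{eq:small-step}
 \norm{w_m-w_{m-1}}^2\le2b/\nu .
\end{equation}

\emph{Step 4: the limit $\nu\to\infty$.} For this $m$ write $v_\nu=w_m$ and $t_\nu=\rho_m$. Since $|w_m|,|w_{m-1}|\le K$, the functions $v_\nu$ are bounded in $C^2[0,t_\nu]$. Along a subsequence, $t_\nu\to\rho\in[R,2R]$ and
\begin{equation}\label{eq:C1}
 v_\nu(t_\nu\,\cdot)\to u(\rho\,\cdot)\quad\text{in }C^1[0,1]
\end{equation}
for some $u\in X_\rho$. Then $w_m\to u$ in $H^1(\R^N)$, and by \eqref{eq:small-step} also $w_{m-1}\to u$. Thus $u=T_\rho u$. That is, $u$ solves \eqref{eq:ode} with nonlinearity $g_j$. Moreover, $0<a-\varepsilon_j\le I_j(u)\le b+\varepsilon_j$, so $u\ne0$.

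As $g_j$ is Lipschitz, $u$ and $u'$ have no common zero in $[0,\rho]$. In particular, $u(0)\ne0$ and $u'(\rho)\ne0$. Now \eqref{eq:C1} and $v_\nu(t_\nu)=0$ give $\cN(u)=k$. Finally, $w_{m-1}$ vanishes on $[t_\nu-R/\nu,t_\nu]$. So \eqref{eq:small-step} yields
\[
 |S^{N-1}|\int_{t_\nu-R/\nu}^{t_\nu}r^{N-1}v_\nu'^2\dr\le\frac{2b}\nu .
\]
We multiply by $\nu$ and use \eqref{eq:C1} to get $|S^{N-1}|R\rho^{N-1}u'(\rho)^2\le2b$. This implies the last inequality in \eqref{eq:ball}.

\emph{Step 5: the limit $j\to\infty$.} Apply Lemma~\ref{lem:core} to the solutions just found, with $\tilde g=g_j$ and $r_1=\rho$. They are bounded independently of $j$. A subsequence therefore converges, in the sense of \eqref{eq:C1}, to a solution of \eqref{eq:ode}. The bounds on the energy and on $u'(\rho)$ pass to the limit. Since $g_j\le0$ on $[0,\delta]$ and $V>0$, \eqref{eq:max} shows that Lemma~\ref{lem:sign}(ii) applies. So the limit has exactly $k$ sign changes.
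\end{proof}

We return to \eqref{eq:log} and assume \eqref{V1}. As in \cite{HLLZ}, we use the identity
\[
 \widehat F(t):=\frac12f(t)t-F(t)=\frac\alpha2\int_0^{|t|}s|\log s|^{\alpha-1}\,\mathrm ds,
\]
which follows by integration by parts. The function $\widehat F$ increases with $|t|$, and
\begin{equation}\label{eq:Fhat}
 \widehat F(t)\ge ct^2\bigl(1+|\log|t||\bigr)^{\alpha-1}.
\end{equation}
Indeed, $\widehat F(t)t^{-2}(1+|\log t|)^{1-\alpha}$ is continuous and positive on $(0,\infty)$, and it tends to $\alpha/4$ at both ends.

\begin{lemma}\label{lem:log}
For every $b>0$ there are $R_1,\delta,C>0$ with the following property. If $\rho\ge R_1$ and $u$ is a radial solution of \eqref{eq:log} in $B_\rho$ with $u(\rho)=0$ and $J(u)\le b$, then
\begin{equation}\label{eq:log-bounds}
 |u(r)|+|u'(r)|\le C\mathrm e^{-r},\qquad\int_{\R^N}|V|u^2\dx\le C,\qquad\cN(u)\le C .
\end{equation}
Moreover, every component of $\{u\ne0\}$ contains a point $r\le R_1$ with $|u(r)|\ge\delta$.
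\end{lemma}

\begin{proof}
Testing the equation with $u$ gives
\begin{equation}\label{eq:J=Fhat}
 \int_{\R^N}\widehat F(u)\dx=J(u)\le b .
\end{equation}

\emph{Step 1: there is no distant bump.} Let $A>0$. By \eqref{V1}, there is $R_0=R_0(A)$ such that, for $s\ge R_0$ and $L=\Lambda(s)-A$,
\[
 L\ge\max\{1,\tfrac14\log s\},\qquad V\ge-L^\alpha\text{ on }[s,s+1].
\]
Suppose that $|u|$ is not nonincreasing on $[R_0,\rho]$. Then $|u|$ has a local maximum point $s\in(R_0,\rho)$ such that $m:=|u(s)|>0$ and $|u|\le m$ on $[s,\rho]$. We may assume $u(s)=m$. By \eqref{eq:max}, $\phi(m)\ge-L^\alpha$. As $\phi$ increases on $(0,\infty)$, we can write $m=\mathrm e^{y-L}$ with $y\ge0$. Then
\[
 0\le\kappa:=\phi(m)+L^\alpha=\alpha\int_{-L}^{y-L}|t|^{\alpha-1}\dt\le\alpha L^{\alpha-1}(1+y)^\alpha,
 \qquad 1+|\log m|\ge\frac L{1+y}.
\]
On $[s,s+1]$ we have $-\Delta u\le\kappa m$ as long as $u>0$. Hence $-u'(r)\le\kappa m(r-s)$ there. It follows that $u\ge m/2$ on $[s,s+(1+\kappa)^{-1/2}]$. By \eqref{eq:Fhat} and \eqref{eq:J=Fhat},
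\begin{align*}
 b&\ge cs^{N-1}m^2(1+|\log m|)^{\alpha-1}(1+\kappa)^{-1/2}\\
 &\ge cs^{N-1}\mathrm e^{-2L}L^{(\alpha-1)/2}\,\mathrm e^{2y}(1+y)^{1-3\alpha/2}
 \ge c\,\mathrm e^{2A}\Bigl(\frac L{\log s}\Bigr)^{(\alpha-1)/2}\ge c\,\mathrm e^{2A}.
\end{align*}
Here $c$ depends only on $N$ and $\alpha$. We fix $A$ so large that this is impossible. Thus $|u|$ is nonincreasing on $[R_0,\rho]$, and we may assume $u\ge0$ there.

\emph{Step 2: decay.} By \eqref{eq:Fhat} and \eqref{eq:J=Fhat}, $|u|_2\le C$. With Step~1, this gives $u(r)\le Cr^{-N/2}$ for $r\ge2R_0$. Since $\frac N2\log r-\Lambda(r)\to\infty$, there is $R_1\ge2R_0+1$ such that
\[
 -\log u\ge V_-^{1/\alpha}+1,\quad\text{and hence}\quad-\phi(u)\ge V_-+1,
\]
wherever $r\ge R_1-1$ and $u>0$. As $u'\le0$, we get $u''\ge u$ on $[R_1-1,\rho]$. By comparison, $u(r)\le C\mathrm e^{-r}$ there. By convexity, $|u'(r)|\le u(r-1)$ for $r\ge R_1$. Also $-F(u)\ge-\frac12f(u)u\ge\frac12V_-u^2$, so $\cL(u)\ge0$ on $[R_1,\rho]$.

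\emph{Step 3: conclusion.} We now have $\int_0^{R_1}r^{N-1}\cL(u)\dr\le C$. After a shift, Lemma~\ref{lem:core} bounds $u$ and $u'$ on $[0,R_1]$. This proves the first estimate in \eqref{eq:log-bounds}. That estimate bounds the integrals of $V_-u^2$ and $|F(u)|$. Then $J(u)\le b$ bounds the integral of $V_+u^2$.

In each component of $\{u\ne0\}$, the maximum of $|u|$ is attained in $[0,R_1]$. At this point $\phi(u)\ge\min_{[0,R_1]}V$ by \eqref{eq:max}. So $|u|\ge\delta$ there, with $\delta>0$ independent of $u$. Consequently $2\delta\,\cN(u)\le\int_0^{R_1}|u'|\dr\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Fix $k\ge0$, and for $y\in D^{k+1}$ let
\begin{equation}\label{eq:poly}
 \Pi_y(r)=y_0+y_1r+\dots+y_kr^k .
\end{equation}
Put $\gamma(y)(x)=T(1-|x|)_+\Pi_y(|x|)$. For every $A>0$ there is $C_A$ with $F(t)\ge At^2-C_A$. So $\gamma$ is a $k$-family in $X_1$ if $T$ is large. Let $b_k=\max J\circ\gamma$.

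Let $n\ge1$ and fix $q\in(2,2^*)$. After a shift making $V\ge1$ on $[0,2n]$, the primitive of the nonlinearity is at most $C_n|t|^q$. Hence $J(u)\ge\frac12\norm u^2-C_n\norm u^q$ on $X_{2n}$. So \eqref{eq:link} holds for $R=n$, with $a$ and $d$ depending on $n$. Lemma~\ref{lem:ball} gives Dirichlet solutions $v_n$ on balls of radius at least $n$, with $\cN(v_n)=k$ and $0<J(v_n)\le b_k$.

By Lemma~\ref{lem:log}, a subsequence converges locally in $C^1$ to a solution $u_k$ of \eqref{eq:log}. It satisfies the first two estimates in \eqref{eq:log-bounds}, so it has finite energy. By Lemma~\ref{lem:sign}(ii), $u_k\ne0$ and $\cN(u_k)=k$. Testing with $u_k$ and using dominated convergence, we get
\[
 0<J(u_k)=\int_{\R^N}\widehat F(u_k)\dx=\lim_{n\to\infty}J(v_n).
\]
Finally, let $b>0$ and suppose that $J(u_k)<b$. Then $J(v_n)\le b$ for large $n$. So Lemma~\ref{lem:log} bounds $k$ by a constant depending only on $b$, $N$, $\alpha$ and $V$. Hence $J(u_k)\to\infty$.
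\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We choose $V$ so that a change of unknown reverses the sign of the damping in the radial equation. For $\alpha=1$, a similar change of unknown was used in \cite{ZZ} to prove uniqueness. A narrow barrier then rules out solutions located near the origin.

Fix $L_0\ge\alpha$ with $F(1)+\frac12L_0^\alpha>0$. The function $\Theta(L)=\mathrm e^{2L}L^{-(\alpha-1)/2}$ satisfies $(\log\Theta)'\ge1$ on $[L_0,\infty)$. Define $L(r)\ge L_0$ by
\[
 L(r)=L_0\quad(r\le1),\qquad\Theta(L(r))=2\Theta(L_0)\frac{r^N}{1+r}\quad(r\ge1).
\]
On $[1,\infty)$ the function $L$ is smooth and increasing. Taking logarithms, we see that $L(r)-\Lambda(r)$ has a finite limit, $L'=O(r^{-1})$ and $L''=O(r^{-2})$. For $r\ge1$ set
\[
 \varphi=\mathrm e^{-L},\qquad\omega=L^{(\alpha-1)/2},\qquad w=1+1/r .
\]
Then $r^{N-1}\varphi^2\omega$ is a constant multiple of $w$.

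Let $K\ge1$ and $0<\varepsilon\le1$ be parameters. Choose a positive $\psi\in C^2[0,1]$ with $\psi=1$ on $[0,\frac12]$ and $\psi'(1)=(K+1)\psi(1)$. We choose $\psi''(1)$ so that the function
\[
 U=\Delta\psi/\psi\quad(r\le1),\qquad U=\Delta\varphi/\varphi\quad(r>1)
\]
is continuous. Our potential is
\[
 V(r)=\varepsilon^{-2}U(r/\varepsilon)-L(r/\varepsilon)^\alpha .
\]
Since $U=O(r^{-2})$, the function $\Lambda(r)-V_-(r)^{1/\alpha}$ has a finite limit.

Take a radial finite-energy solution $\tilde u$ of \eqref{eq:log}, and let $u(x)=\tilde u(\varepsilon x)$. Then
\begin{equation}\label{eq:scaled}
 -\Delta u+Uu=\varepsilon^2\bigl(f(u)+L^\alpha u\bigr).
\end{equation}
The functions $u'^2$, $L^\alpha u^2$ and $F(u)$ are integrable on $\R^N$, and $u(r)\to0$ by the radial lemma \cite{Strauss}. For $r\ge1$, the function $v=u/\varphi$ solves
\begin{equation}\label{eq:v}
 \Bigl(\frac{wv'}\omega\Bigr)'+\varepsilon^2w\omega\,q(L,v)v=0,\qquad
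 q(L,t)=L^{1-\alpha}\bigl(L^\alpha+\phi(\mathrm e^{-L}t)\bigr).
\end{equation}
Let
\begin{equation}\label{eq:Q}
 Q(L,v)=\int_0^vq(L,t)t\dt=L^{1-\alpha}\mathrm e^{2L}\bigl(\tfrac12L^\alpha u^2+F(u)\bigr),\qquad u=\mathrm e^{-L}v .
\end{equation}
In this section $c$ and $C$ do not depend on $K$, $\varepsilon$ or $u$. The constants $c_K$ and $C_K$ may depend on $K$.

\begin{lemma}\label{lem:outer}
We have $|u(1)|+|u'(1)|\le C$ and
\begin{equation}\label{eq:outer}
 \frac{v'(1)^2}{2\omega(1)^2}+\int_1^\infty\frac{v'^2}{\omega^2r(1+r)}\dr\le-\varepsilon^2Q(L_0,v(1))\le C\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $0<|t|<\mathrm e^L$, then $q(L,t)=L(1-z^\alpha)$ with $z=1-L^{-1}\log|t|>0$. By convexity of $z^\alpha$,
\[
 \partial_Lq=1-z^\alpha-\alpha z^{\alpha-1}(1-z)\ge0 .
\]
Let $\cE=\frac12(v'/\omega)^2+\varepsilon^2Q(L,v)$. Wherever $|u|<1$, \eqref{eq:v} gives
\begin{equation}\label{eq:E-increasing}
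 \cE'=-\frac{w'}w\frac{v'^2}{\omega^2}+\varepsilon^2L'\partial_LQ\ge\frac{v'^2}{\omega^2r(1+r)} .
\end{equation}
By \eqref{eq:Q} and $\omega^{-2}\mathrm e^{2L}\le Cr^{N-1}$,
\[
 |\cE|\le Cr^{N-1}\bigl((u'+L'u)^2+L^\alpha u^2+|F(u)|\bigr).
\]
So $\cE\in L^1(1,\infty)$.

Let $r_1\ge1$ be minimal such that $|u|<1$ on $(r_1,\infty)$. On $[r_1,\infty)$ the function $\cE$ is nondecreasing and integrable. Hence it is nonpositive and tends to zero. If $|u(r_1)|=1$, then $\cE(r_1)>0$ by \eqref{eq:Q} and the choice of $L_0$. Thus $r_1=1$ and $|u(1)|<1$. Integrating \eqref{eq:E-increasing} gives \eqref{eq:outer}, which also bounds $u'(1)$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $K$ be fixed and let $\varepsilon$ be small enough. Then either $u=0$ in $B_1$, or $u(1)\ne0$ and $u'(1)/u(1)\ge K$.
\end{lemma}

\begin{proof}
Let $H(t)=F(t)+\frac12L_0^\alpha t^2$, which is bounded from below. Apply the argument of \eqref{eq:gronwall} to $\frac12(u'^2+u^2)+\varepsilon^2(H(u)-\inf H)$. With Lemma~\ref{lem:outer}, it gives $|u|+|u'|\le C_K$ on $[\frac12,1]$. In $B_{1/2}$ we have $-\Delta u=\varepsilon^2H'(u)$, and so
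\[
 \Bigl(r^N\bigl(\tfrac12u'^2+\varepsilon^2H(u)\bigr)+\tfrac{N-2}2r^{N-1}uu'\Bigr)'
 =\varepsilon^2r^{N-1}\bigl(NH(u)-\tfrac{N-2}2H'(u)u\bigr).
\]
As $|t|\to\infty$, we have $H'(t)t\to\infty$ and $H(t)/(H'(t)t)\to\frac12$. So the last bracket is at least $\frac12|H'(u)u|-C$. Therefore $\varepsilon^2\int_{B_{1/2}}|H'(u)u|\dx\le C_K$. Testing the equation with $u$ on $B_{1/2}$, we conclude that $\norm u_{H^1(B_1)}\le C_K$.

It follows that $(\phi(u)+L_0^\alpha)_+\le C(1+|u|^{2/N})$ is bounded by $C_K$ in $L^N(B_1)$. The function $z=u/\psi$ solves
\[
 -\operatorname{div}(\psi^2\nabla z)=\varepsilon^2\psi^2(\phi(u)+L_0^\alpha)z\quad\text{in }B_1 .
\]
We test with $z$ and use the H\"older, Sobolev and Poincar\'e inequalities. This gives
\[
 |S^{N-1}|\psi(1)^2z(1)z'(1)\ge(c_K-C_K\varepsilon^2)\int_{B_1}|\nabla z|^2\dx-C_K\varepsilon^2z(1)^2 .
\]
Let $\varepsilon$ be small. If $z(1)=0$, then $z=0$ in $B_1$. Otherwise $z'(1)/z(1)\ge-1$, and $u'(1)/u(1)=K+1+z'(1)/z(1)\ge K$.
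\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We take $K$ large and then $\varepsilon$ small. If $u=0$ in $B_1$, then \eqref{eq:outer} gives $u=0$ everywhere. Otherwise, by Lemma~\ref{lem:inner}, we may assume $v_0:=v(1)>0$. Since $v'/v=u'/u+L'$, we have $v'(1)\ge Kv_0$. Put
\[
 \mu=-\varepsilon^2Q(L_0,v_0)/v_0^2 .
\]
By \eqref{eq:outer},
\begin{equation}\label{eq:mu}
 \mu\ge cK^2\ge1,\qquad\int_1^2v'^2\dr\le C\mu v_0^2,\qquad\mu v_0^2\le C\varepsilon^2 .
\end{equation}
In particular, $|v|\le C\varepsilon$ on $[1,2]$. For small $t>0$ and $1\le r\le2$, the function $t|\log t|^\alpha$ is increasing, and
\[
 -q(L(r),t)\ge c|\log t|^\alpha,\qquad-Q(L_0,t)\le Ct^2|\log t|^\alpha .
\]
By \eqref{eq:v}, $wv'/\omega$ increases on $[1,2]$ as long as $v>0$. Since $v'(1)>0$, we get $v\ge v_0$ on $[1,2]$. Therefore
\[
 (wv'/\omega)'\ge c\varepsilon^2v_0|\log v_0|^\alpha\ge c\mu v_0\quad\text{on }[1,2].
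\]
So $v'(r)\ge c\mu v_0(r-1)$ and $\int_1^2v'^2\dr\ge c\mu^2v_0^2$. Comparing with \eqref{eq:mu}, we obtain $cK^2\le\mu\le C$. This is false for large $K$. Hence $u=0$.
\end{proof}

\section{General nonlinearities and bounded potentials}\label{sec:general}

We now work under the hypotheses of Theorem~\ref{thm:general}. They are invariant under shifts. By \eqref{g1} and \eqref{g3}, we may therefore assume that, for some $\delta>0$,
\[
 \sigma:=\min\{1,\inf V\}>0,\qquad g<0\text{ on }(0,\delta),\qquad g(\delta)=0 .
\]
In this section $H(t)=G(t)-\frac12V_\infty t^2$. By Sard's theorem, $H$ takes a positive regular value. We redefine $\xi$ as the first positive point where this value is taken. Then $\xi>\delta$ and
\begin{equation}\label{eq:xi}
 H(\xi)>0,\qquad H'(\xi)>0,\qquad H<H(\xi)\text{ on }[0,\xi).
\end{equation}

In case (B) we choose $\xi$ more carefully. Here $H<0$ on $(0,\beta)$ and $H'(\beta)>0$. Take $\beta_1\in(0,\beta)$ with $H'>0$ on $[\beta_1,\beta]$. Let $\chi\in C^1(\R)$ be odd, with $0\le\chi'\le\frac14$, $\chi=0$ on $[0,\beta_1]$ and $\chi(\beta)>0$. Then $\chi H'-H>0$ on $(0,\beta]$, and $-H(t)\ge\frac\sigma2t^2$ near zero. So, for $\xi>\beta$ close to $\beta$, we have both \eqref{eq:xi} and
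\begin{equation}\label{eq:chi}
 \chi(t)H'(t)-H(t)\ge ct^2\qquad(|t|\le\xi).
\end{equation}

Finally, we use the truncation of \cite{BL}. By \eqref{eq:xi}, $g(\xi)>0$. If $g$ has a first zero $t_1>\xi$, we set $g(t)=0$ for $|t|\ge t_1$. By \eqref{eq:max}, decaying solutions of the new equation satisfy $|u|\le t_1$. So they solve the original equation and have the same energy. No truncation occurs in case (C), where $g(t)\ge2G(t)/t>0$ for $t\ge\xi$. From now on, \eqref{H} holds for every $R\ge1$.

\begin{lemma}\label{lem:geometry}
There are $a_k,d_k>0$ $(k\ge0)$, with $a_k\to\infty$, such that \eqref{eq:link} holds with $a=a_k$ and $d=d_k$ for every $R$. Moreover, for every $k$ there is a $k$-family in some space $X_\rho$.
\end{lemma}

\begin{proof}
For $2<q<2^*$ let $\tau_k(q)=\sup\{|u|_q:u\in Z_k,\ \norm u=1\}$. We claim that $\tau_k(q)\to0$. Indeed, a weak limit $u$ of unit vectors in $Z_k$, $k\to\infty$, belongs to every $Z_k$. The image of the finite measure $u\,\mathrm e^{-|x|}\dx$ under $x\mapsto\mathrm e^{-|x|}$ then has only zero moments on $[0,1]$. Since $u$ is radial, $u=0$. The claim follows from the compactness of $H^1_{\rad}(\R^N)\hookrightarrow L^q(\R^N)$ \cite{Strauss}.

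Let $d>0$, and let $u\in X_{2R}$ with $\norm u\le d$. If $N\ge3$, fix $q\in(2,2^*)$. For every $\varepsilon>0$ we have $G(t)\le\varepsilon|t|^{2^*}+C_\varepsilon|t|^q$. Choosing $\varepsilon$ in terms of $d$, we get
\[
 \int_{\R^N}G(u)\dx\le\frac\sigma8\norm u^2+C_d|u|_q^q .
\]
If $N=2$, then $G(t)\le C_\varepsilon t^4\mathrm e^{\varepsilon t^2}$ and $u(r)^2\le Cd^2(1+(\log r)_-)$. For small $\varepsilon$ this gives $\mathrm e^{\varepsilon u^2}\le C\max\{1,r^{-1/2}\}$. By H\"older's inequality,
\[
 \int_{\R^2}G(u)\dx\le C_d\bigl(|u|_4^4+|u|_8^4\bigr).
\]
In both cases we obtain $I(u)\ge\frac\sigma4\norm u^2$ for $u\in Z_k\cap X_{2R}$ with $\norm u\le d$, once $k$ is large in terms of $d$. The estimates with $d=1$ give the same inequality on a small ball, for every $k$. So we can take $d_k\to\infty$ and $a_k=\sigma d_k^2/4$.

For the second assertion we use the test functions of \cite[Lemma 4.6]{HLLZ}. Take $\zeta_n\in C_c^\infty((1,2))$ with $0\le\zeta_n\le1$ and $\zeta_n\to1$ pointwise on $(1,2)$. With $\Pi_y$ as in \eqref{eq:poly}, let
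\[
 w_{y,n}(r)=\xi\zeta_n(r)\tanh(n\Pi_y(r)),\qquad y\in D^{k+1}.
\]
These functions have at most $k$ sign changes. If $y_n\to y\in S^k$, then $|w_{y_n,n}|\to\xi$ almost everywhere on $(1,2)$. By dominated convergence and compactness, there is $n$ such that $\int_{\R^N}H(w_{y,n})\dx\ge c>0$ for all $y\in S^k$. Let $\gamma(y)=w_{y,n}(\cdot/T)$. For $y\in S^k$,
\[
 I(\gamma(y))\le CT^{N-2}-cT^N+CT^N\sup_{r\ge T}(V(r)-V_\infty)_+ .
\]
So $\gamma$ is a $k$-family in $X_{2T}$ when $T$ is large.
\end{proof}

Fix $k$. We apply Lemma~\ref{lem:ball} with $R=n$ large and with one fixed $k$-family. This gives solutions $v_n$ of \eqref{eq:ode} on $[0,\rho_n]$, where $\rho_n\ge n$, such that
\begin{equation}\label{eq:vn}
 v_n(\rho_n)=0,\qquad\cN(v_n)=k,\qquad a_k\le I(v_n)\le b_k,\qquad\rho_n^Nv_n'(\rho_n)^2\le C .
\end{equation}
Constants may now depend on $k$, but not on $n$. By \eqref{eq:max}, $|v_n|>\delta$ at every nonzero local maximum of $|v_n|$. Let $s_n$ be the largest point where $|v_n|=\delta$. Changing the sign if necessary, we have $v_n\ge0$ and $v_n'\le0$ on $[s_n,\rho_n]$. So $v_n''\ge\sigma v_n$ there. By comparison and convexity,
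\begin{equation}\label{eq:tail}
 0\le v_n(r)\le\delta\mathrm e^{-\sqrt\sigma(r-s_n)}\quad(r\ge s_n),\qquad
 |v_n'(r)|\le v_n(r-1)\quad(r\ge s_n+1).
\end{equation}
There is also a constant $C_0$ such that
\begin{equation}\label{eq:derivative}
 r\ge1\text{ and }|v_n|\le\xi\text{ on }[r,\rho_n]\quad\Longrightarrow\quad|v_n'(r)|\le C_0 .
\end{equation}
Indeed, $|v_n'|\le C$ at some point of $[r,r+1]\cap[r,\rho_n]$, by the mean value theorem or by \eqref{eq:vn}. We integrate $(t^{N-1}v_n')'$ from $r$ to that point.

Our aim is to bound $s_n$. We first use the number of sign changes.

\begin{lemma}\label{lem:height}
In cases \textup{(A)} and \textup{(B)}, there is $R_*\ge1$ such that $|v_n|\le\xi$ on $[R_*,\rho_n]$ for all $n$.
\end{lemma}

\begin{proof}
In case (A), $\int_R^{2R}(V')_+\dr=o(1/R)$. So $(V')_+$ is integrable at infinity, and the bounded function $V$ converges. Thus $V(r)\to V_\infty$ in both cases.

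Suppose that the assertion fails. Then, along a subsequence, the largest point $t_n$ with $|v_n(t_n)|=\xi$ tends to infinity. Let $\cE_n=\frac12v_n'^2+H(v_n)$. By \eqref{eq:derivative},
\[
 \cE_n'=-\frac{N-1}rv_n'^2+(V-V_\infty)v_nv_n'\longrightarrow0\quad\text{uniformly on }[t_n,\rho_n].
\]
But $\cE_n(t_n)\ge H(\xi)>0$, and $\cE_n(\rho_n)\to0$ by \eqref{eq:vn}. Hence $\rho_n-t_n\to\infty$. A subsequence of $v_n(t_n+\cdot)$ converges locally in $C^1$ to a function $w$ on $[0,\infty)$ with
\[
 w''+H'(w)=0,\qquad|w|\le\xi,\qquad\tfrac12w'^2+H(w)\equiv e_0\ge H(\xi).
\]
Since $w$ changes sign at most $k$ times, we may assume that $w\ge0$ on a half-line. At a critical point on this half-line, \eqref{eq:xi} gives $w=\xi$ and $w''<0$. So there is at most one such point, and $w$ is eventually monotone. Then $w$ and $w'^2$ have limits, and the second limit must be zero. By \eqref{eq:xi}, $w\to\xi$. But then $w''\to-H'(\xi)<0$, which is impossible for a bounded function.
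\end{proof}

\begin{lemma}\label{lem:radius}
In each of the cases \textup{(A)--(C)}, the sequence $\{s_n\}$ is bounded.
\end{lemma}

\begin{proof}
Suppose that $s_n\to\infty$ along a subsequence. We write $v$, $s$ and $\rho$ for $v_n$, $s_n$ and $\rho_n$.

\emph{Step 1: case \textup{(C)}.} Here $\widehat G(t)=\frac12g(t)t-G(t)=\frac12t^3(G(t)/t^2)'\ge0$. If $\widehat G$ vanished on $(0,\delta)$, then $g$ would be linear there, contrary to the choice of $\delta$. So $\widehat G\ge c$ on some subinterval of $(0,\delta)$. By \eqref{eq:derivative}, $v$ takes values in this subinterval on a part of $[s,\rho]$ of length at least $c$. Testing the equation with $v$, we obtain the contradiction
\[
 b_k\ge I(v)=\int_{\R^N}\widehat G(v)\dx\ge cs^{N-1}.
\]

\emph{Step 2: two estimates in cases \textup{(A)} and \textup{(B)}.} Fix $R_1\ge R_*$, and let $n$ be so large that $s>R_1$. By Lemma~\ref{lem:height} and \eqref{eq:derivative}, $v(R_1)$ and $v'(R_1)$ are bounded. If $\int_0^{R_1}r^{N-1}\cL(v)\dr\le0$, then Lemma~\ref{lem:core} bounds $v$ and $v'$ on $[0,R_1]$. So this integral is bounded from below in any case. Therefore
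\begin{equation}\label{eq:exterior}
 \int_{R_1}^\rho r^{N-1}\cL(v)\dr\le C(R_1).
\end{equation}
Also, since $v(s)=\delta$ and $v(\rho)=0$,
\begin{equation}\label{eq:surface}
 \delta^2s^{N-1}\le2\int_s^\rho r^{N-1}|vv'|\dr .
\end{equation}

\emph{Step 3: case \textup{(B)}.} Testing the equation with $\chi(v)$ on $(R_1,\rho)$ gives
\[
 \int_{R_1}^\rho r^{N-1}\bigl(\chi'(v)v'^2+(Vv-g(v))\chi(v)\bigr)\dr=-R_1^{N-1}v'(R_1)\chi(v(R_1)).
\]
We subtract this from \eqref{eq:exterior} and find
\[
 \int_{R_1}^\rho r^{N-1}\Bigl[\bigl(\tfrac12-\chi'(v)\bigr)v'^2+\chi(v)H'(v)-H(v)
 +(V-V_\infty)\bigl(\tfrac12v^2-v\chi(v)\bigr)\Bigr]\dr\le C(R_1).
\]
If $R_1$ is large, the bracket is at least $c(v'^2+v^2)$, by \eqref{eq:chi} and $V\to V_\infty$. Then \eqref{eq:surface} bounds $s$, a contradiction.

\emph{Step 4: case \textup{(A)}.} Let $\eta>0$. Choose $R_1\ge\max\{R_0,R_*\}$ so large that
\[
 W(r):=\int_{R_1}^rt^N(V'(t))_+\dt\le\eta r^{N-1}\qquad(r\ge R_1).
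\]
The terms containing $V$ on the right of \eqref{eq:poh} add up to $\frac1{2N}V(r^Nv^2)'$. We integrate \eqref{eq:poh} over $(R_1,\rho)$ and integrate this term by parts. By \eqref{eq:vn}, $P(\rho)\le C$. So \eqref{eq:exterior} yields
\begin{equation}\label{eq:A1}
 \int_{R_1}^\rho r^{N-1}v'^2\dr\le C(R_1)+\frac12\int_{R_1}^\rho W'v^2\dr .
\end{equation}
Next we test the equation with $v$ on $(s,\rho)$, where $g(v)v\le0$. By \eqref{eq:derivative},
\begin{equation}\label{eq:A2}
 \int_s^\rho r^{N-1}(v'^2+\sigma v^2)\dr\le C_0\delta s^{N-1}.
\end{equation}
Now \eqref{eq:surface}, \eqref{eq:A2} and the Cauchy--Schwarz inequality give $\int_s^\rho r^{N-1}v'^2\dr\ge c_1s^{N-1}$. On the other hand, integration by parts on $(s,\rho)$ and \eqref{eq:A2} give
\[
 \int_{R_1}^\rho W'v^2\dr\le\xi^2W(s)+2\int_s^\rho W|vv'|\dr\le C_1\eta s^{N-1}.
\]
The constants $c_1$ and $C_1$ depend only on $C_0$, $\delta$, $\sigma$ and $\xi$. We take $\eta=c_1/C_1$. Then \eqref{eq:A1} gives $\frac12c_1s^{N-1}\le C(R_1)$, again a contradiction.
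\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $k$, and let $R_2=1+\sup_ns_n$, which is finite by Lemma~\ref{lem:radius}. We consider $n>R_2$. By \eqref{eq:tail}, $v_n$ and $v_n'$ decay exponentially on $[R_2,\infty)$, uniformly in $n$. Also $\cL(v_n)\ge0$ there. So Lemma~\ref{lem:core} bounds $v_n$ and $v_n'$ on $[0,R_2]$. A subsequence converges locally in $C^1$, and in $H^1(\R^N)$, to an exponentially decaying solution $u_k\in C^2(\R^N)$ of \eqref{eq:general}. By Lemma~\ref{lem:sign}(ii), $u_k\ne0$ and $\cN(u_k)=k$.

It remains to pass to the limit in the energy. On $[R_2,\rho_n]$ we have $G(v_n)\le0$ and $v_nv_n'\le0$. Moreover, $P(\rho_n)\ge0$. So \eqref{eq:poh} gives, for $R_2\le R\le\rho_n$,
\[
 0\le\int_R^{\rho_n}r^{N-1}\cL(v_n)\dr
 \le\int_R^{\rho_n}r^{N-1}\Bigl(\frac1Nv_n'^2+\frac12Vv_n^2\Bigr)\dr+\frac{R^N}{2N}v_n'(R)^2 .
\]
The right-hand side tends to zero as $R\to\infty$, uniformly in $n$. With Fatou's lemma, this shows that $G(u_k)\in L^1(\R^N)$ and
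\[
 I(u_k)=\lim_{n\to\infty}I(v_n)\ge a_k>0 .
\]
By Lemma~\ref{lem:geometry}, $I(u_k)\to\infty$. Finally, testing the equation with $v_n$ on $(R_2,\rho_n)$ gives
\[
 \int_{R_2}^{\rho_n}r^{N-1}|g(v_n)v_n|\dr\le R_2^{N-1}|v_n(R_2)v_n'(R_2)|\le C .
\]
Hence $g(u_k)u_k\in L^1(\R^N)$ by Fatou's lemma.
\end{proof}

\end{document}
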